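\documentclass[12pt]{amsart}

\title{On the asymptotics of the Prague dimension of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\subseteq}
\newcommand{\pdim}{\mathrm{pdim}}
\newcommand{\idim}{\mathrm{idim}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tb}{\overline{\theta}_1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
The Prague dimension of a graph $G$ is the least $t$ for which $G$ is an induced subgraph of a direct product of $t$ complete graphs. We show that if $pn\to\infty$ and $1-p\ge n^{-o(1)}$, then with high probability the Prague dimension of $G_{n,p}$ is
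\[
(1+o(1))\frac{n\,h(p)}{2\log pn},
\]
where $h$ is the entropy function. In particular, almost all graphs on $n$ vertices have Prague dimension $(1+o(1))n/(2\log_2 n)$. Earlier results of Guo, Patton and Warnke, of Molnar, R\"odl, Sales and Schacht, and of Joos and Mattos gave the order of magnitude in parts of this range.

The lower bound comes from encoding colourings by strings of variable length. The upper bound comes from comparing $G_{n,p}$ with random graphs in which independent sets have been planted.
\end{abstract}

\maketitle

\section{Introduction}

The Prague dimension $\pdim(G)$ of a graph $G$, which goes back to Ne\v{s}et\v{r}il, Pultr and R\"odl~\cite{NP,NR78}, is the least $t$ for which $G$ is an induced subgraph of a direct product of $t$ complete graphs. It is essentially a covering parameter. Call a family of pairwise disjoint independent sets of $G$ a \emph{packing}, and say that it \emph{covers} a pair of vertices if one of its sets contains both. If $\idim(G)$ is the least number of packings that together cover all non-edges of $G$, then, by~\cite{NR78},
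\begin{equation}\label{eq:pdim-idim}
\idim(G)\le\pdim(G)\le\idim(G)+1.
\end{equation}

Lov\'asz, Ne\v{s}et\v{r}il and Pultr~\cite{LNP} studied how large $\pdim(G)$ can be for $n$-vertex graphs. For graphs of maximum degree $\Delta$, Alon~\cite{Alon} proved the bound $O(\Delta^2\log n)$. Eaton and R\"odl~\cite{ER} reduced it to $O(\Delta\log n)$, and showed that this is tight up to a factor of $O(\log\Delta+\log\log n)$. Logarithms without a base are natural.

The random graph $G_{n,p}$ was first considered by Ne\v{s}et\v{r}il and R\"odl~\cite{NR83}, who proved a lower bound of order $n/\log n$ for constant $p$. Guo, Patton and Warnke~\cite{GPW} showed that this is the correct order, as conjectured by F\"uredi and Kantor~\cite{FK}. For $p\to0$, Molnar, R\"odl, Sales and Schacht~\cite{MRSS} and Joos and Mattos~\cite{JM}, respectively, proved that with high probability
\begin{equation}\label{eq:previous}
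\pdim(G_{n,p})\ge\frac{pn\log\frac1p}{5\log n}
\qquad\text{and}\qquad
\pdim(G_{n,p})=O_\eps\left(\frac{pn\log n}{\log pn}\right),
\end{equation}
the former for $p\gg n^{-2}$ and the latter for $(\log n)^{2+\eps}n^{-1}\le p<n^{-\eps}$. These bounds have the same order when $n^{-1+\eps}\le p\le n^{-\eps}$, but their ratio is unbounded when $pn=n^{o(1)}$.

Our main result is an asymptotic formula which holds for sparse and dense random graphs alike. Set $h(p)\coloneqq p\log\frac1p+(1-p)\log\frac1{1-p}$.

\begin{theorem}\label{thm:prague}
Let $p=p(n)$ satisfy $pn\to\infty$ and $1-p\ge n^{-o(1)}$. Then with high probability
\[
\pdim(G_{n,p})=(1+o(1))\frac{n\,h(p)}{2\log pn}.
\]
\end{theorem}

Thus the Prague dimension is asymptotic to $n/(2\log_2n)$ for $p=1/2$, and to $\frac{a}{2(1-a)}pn$ for $p=n^{-a}$ with $a\in(0,1)$ fixed. For $pn=n^{o(1)}$, it is the upper bound in~\eqref{eq:previous} that has the right order, however slowly $pn$ grows.

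Neither hypothesis can be dropped. The formula clearly fails for $pn\le1$. If $1-p=n^{-a}$ with $a\in(0,1)$ fixed, then by the first moment method almost all non-edges lie in no independent set larger than $k_0=\max\{2,\lfloor 2/a\rfloor-1\}$. Hence at least $(1-o(1))n^{1-a}/(k_0-1)$ packings are needed, which exceeds the value $(a/2+o(1))n^{1-a}$ of the formula by a constant factor.

The formula has a simple interpretation. The entropy of $G_{n,p}$ is $\binom n2h(p)$, and each packing accounts for about $n\log pn$ of it. Lower bounds by counting are standard in this area (see in particular the concluding section of~\cite{GPW}), and we claim no novelty for the lower bound when $p\ge n^{-o(1)}$. A direct count, however, charges $n\log n$ for each packing. We reduce this to $(1+o(1))n\log pn$ by recording for each vertex only enough of its colour to distinguish it from its neighbours.

For the upper bound we need independent sets of nearly maximum size, which is twice the size that greedy processes reach. We obtain them by planting. For dense graphs we plant random sets one at a time, and show that the resulting graph can be coupled with $G_{n,p}$ so that the two differ in few edges. For sparse graphs we follow the strategy of Joos and Mattos~\cite{JM}, which is to take independent copies of a random packing that covers the non-edges almost uniformly. We construct this packing from a planted colouring.

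The same arguments apply to $\tb(G)$, the least number of independent sets covering all non-edges of $G$. This is the clique covering number of $\overline G$, introduced by Erd\H{o}s, Goodman and P\'osa~\cite{EGP}. For constant $p$, the order of $\tb(G_{n,p})$ was found by Frieze and Reed~\cite{FR}, following~\cite{BESW}. For $(\log n)^{2+\eps}n^{-1}\le p<n^{-\eps}$, it is given by the lower bound of~\cite{GPW} and the upper bound of~\cite{JM}, which extends that of~\cite{MRSS}. Our second result gives the asymptotics, in a wider range.

\begin{theorem}\label{thm:cover}
Let $p=p(n)$ satisfy $pn\to\infty$ and $p\to0$. Then with high probability
\[
\tb(G_{n,p})=(1+o(1))\left(\frac{pn}{2\log pn}\right)^2\log\frac1p.
\]
\end{theorem}

In Section~\ref{sec:proofs} we prove the lower bounds and reduce the upper bounds to three statements. Section~\ref{sec:planting} analyses the planting process, and Section~\ref{sec:dense} uses it to settle the dense case. Section~\ref{sec:sparse} constructs the random packing for the sparse case, and Section~\ref{sec:cleanup} shows how to cover the non-edges that it misses.

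\section{Proofs of the main theorems}\label{sec:proofs}

Throughout, $n$ is sufficiently large and $\eps\in(0,1/100)$ is a constant, on which implicit constants may depend. We write $V=[n]$ and set
\[
d\coloneqq pn,\qquad q_0\coloneqq\frac{d}{2\log d}\qquad\text{and}\qquad t_0\coloneqq\frac{n\,h(p)}{2\log d}.
\]
If $p\to0$, then $t_0=(1+o(1))q_0\log\frac1p$, so Theorem~\ref{thm:cover} asserts that $\tb(G_{n,p})=(1+o(1))q_0t_0$.

The lower bound in Theorem~\ref{thm:prague} rests on the following lemma.

\begin{lemma}\label{lem:count}
For $D\ge1$ and $t\in\mathbb N$, the number of graphs $G$ on $V$ with average degree at most $D$ and $\idim(G)\le t$ is at most
\[
\big(8e(D+1)(\log_2(D+1)+4)\big)^{nt}.
\]
\end{lemma}

\begin{proof}
Call two binary strings \emph{comparable} if one is a prefix of the other, and set $B=\log_2(D+1)+3$. Let $c$ be a proper colouring of a graph $G$ as in the statement. We claim that there are strings $(s_v)_{v\in V}$ of total length at most $Bn$ such that $s_u$ and $s_v$ are comparable if $c(u)=c(v)$, and incomparable if $uv\in E(G)$.

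Give each colour an independent uniformly random infinite binary string. Let $s_v$ be the shortest prefix of the string of $c(v)$ which is not a prefix of the string of $c(u)$ for any neighbour $u$ of $v$. These strings satisfy both comparability conditions. Moreover, $\PP[|s_v|>j]\le 2^{-j}\deg(v)$, and hence $\EE|s_v|\le\log_2(\deg(v)+1)+3$. By concavity, the expected total length is at most $Bn$, which proves the claim.

Now take $t$ packings covering the non-edges of $G$, extend each to a proper colouring by adding singletons, and apply the claim to each. Two vertices are non-adjacent exactly when their strings are comparable in at least one of the $t$ resulting tuples, so the tuples determine $G$. The number of choices for one tuple is at most $\binom{\lfloor Bn\rfloor+n}{n}2^{Bn}\le(e(B+1)2^B)^n$.
\end{proof}

We next state the results behind the upper bounds. The first deals with dense graphs.

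\begin{theorem}\label{thm:dense}
Let $p>\exp(-(\log n)^{2/3})$ and $1-p\ge n^{-o(1)}$. With high probability, the non-edges of $G_{n,p}$ can be covered by at most $(1+6\eps)t_0$ packings. If $p\to0$, these packings can be chosen to have at most $(1+6\eps)q_0t_0$ sets in total.
\end{theorem}

The second is a sharp counterpart of the covering estimates in~\cite{JM}. By a \emph{random packing} of a fixed graph we mean a probability distribution on its packings.

\begin{theorem}\label{thm:sparse}
Let $d\to\infty$ and $p\le(\log n)^{-5}$, and set $q=\lceil(1+\eps)q_0\rceil$. With high probability, $G_{n,p}$ has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There are a set $X$ of at most $n^{2/3}$ vertices and a random packing with at most $q$ sets such that all but at most $dn\log^3n$ pairs in $V\setminus X$ are covered with probability at least $(1-\eps)/q$.
\item If $d\ge\exp((\log n)^{1/4})$, then there is a random packing with at most $(1+2\eps)q_0$ sets which covers each non-edge with probability at least $(1-4\eps)/q_0$.
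\end{enumerate}
\end{theorem}

The third allows us to cover what is left over.

\begin{lemma}\label{lem:cleanup}
Let $d\to\infty$ and $p\le\exp(-(\log n)^{2/3})$, and set $\gamma=\max\{d^{-1/2},e^{-\sqrt{\log n}}\}$. With high probability, $G_{n,p}$ has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item There is a random packing with $O(d)$ sets which covers each non-edge with probability $\Omega(1/d)$.
\item For every set $X$ of at most $\gamma n$ vertices, the non-edges meeting $X$ can be covered by $o(t_0)$ packings with $O(q_0)$ sets each.
\end{enumerate}
\end{lemma}

We also use the following consequence of Vizing's theorem.

\begin{lemma}\label{lem:vizing}
Let $G$ have maximum degree $\Delta$. Any set of non-edges of $G$ forming a graph of maximum degree at most $D$ can be covered by at most $D+1$ packings with at most $2\Delta+1$ sets each.
\end{lemma}

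\begin{proof}
Split the set into at most $D+1$ matchings. For each matching, contract its pairs in $G$ and colour the resulting graph greedily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prague}, assuming Theorems~\ref{thm:dense} and~\ref{thm:sparse} and Lemma~\ref{lem:cleanup}]
By~\eqref{eq:pdim-idim}, it is enough to estimate $\idim(G)$ for $G=G_{n,p}$. The numbers of edges and of non-edges of $G$ are both concentrated. Hence with high probability $G$ belongs to a family $\mathcal T$ of graphs of average degree at most $2d$ such that
\begin{equation}\label{eq:typical}
\PP[G=F]\le\exp\big(-(1-o(1))n^2h(p)/2\big)\qquad\text{for all }F\in\mathcal T.
\end{equation}
By Lemma~\ref{lem:count}, at most $\exp((1-\eps+o(1))nt_0\log d)$ graphs $F\in\mathcal T$ have $\idim(F)\le(1-\eps)t_0$. As $nt_0\log d=n^2h(p)/2$, the lower bound follows.

For the upper bound, by passing to subsequences and using Theorem~\ref{thm:dense}, we may assume that $p\le\exp(-(\log n)^{2/3})$ and that one of the two cases below holds for all $n$. Fix a graph $G$ with the properties in Theorem~\ref{thm:sparse} and Lemma~\ref{lem:cleanup}, and set
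\[
t_1\coloneqq\big\lceil(1+6\eps)q_0\log\tfrac1p\big\rceil .
\]
If a random packing covers a pair with probability at least $(1-4\eps)/q_0$, then $t_1$ independent copies all miss this pair with probability at most $p^{(1-4\eps)(1+6\eps)}\le p^{1+\eps}$.

\emph{Case 1: $d\ge\exp((\log n)^{1/4})$.} By Theorem~\ref{thm:sparse}(ii), there are $t_1$ packings which leave at most $p^{\eps}dn/2$ non-edges uncovered. At most $p^{\eps/2}n\le\gamma n$ vertices lie in more than $p^{\eps/2}d$ of these. We cover the non-edges at such vertices by Lemma~\ref{lem:cleanup}(ii). By Lemma~\ref{lem:vizing}, the others can be covered by $t_2\le p^{\eps/2}d+1=o(t_0/\log d)$ packings.

\emph{Case 2: $d<\exp((\log n)^{1/4})$.} By Theorem~\ref{thm:sparse}(i), there are $t_1$ packings which leave at most $2dn\log^3n$ non-edges in $V\setminus X$ uncovered. By Lemma~\ref{lem:cleanup}(i), a further $t_2=O(d\log(d\log n))$ packings reduce this number to at most $\gamma n/4$. Here $t_2=O(d(\log n)^{1/4})$ and $t_0/\log d=\Omega(d\sqrt{\log n})$, so again $t_2=o(t_0/\log d)$. We add the endpoints of the remaining non-edges in $V\setminus X$ to $X$. The resulting set has size at most $\gamma n$, and we apply Lemma~\ref{lem:cleanup}(ii) to it.

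In both cases we have used $(1+6\eps+o(1))t_0$ packings. As $\eps$ is arbitrary, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}, under the same assumptions]
By the first moment method, with high probability every independent set of $G_{n,p}$ has size at most $a=2p^{-1}\log d$. There are at most $(en/a)^a\le d^a$ subsets of $V$ of size at most $a$. Hence at most $d^{as}$ graphs $F$ have independence number at most $a$ and $\tb(F)\le s$. By~\eqref{eq:typical}, with high probability
\[
\tb(G_{n,p})\ge(1-o(1))\frac{n^2h(p)}{2a\log d}=(1-o(1))q_0t_0.
\]

For the upper bound we may again assume that $p\le\exp(-(\log n)^{2/3})$, and we count the sets used in the previous proof. The first $t_1$ packings have at most $(1+2\eps)q_0$ sets each. The $t_2$ further packings have $O(d)$ sets each, where in Case~1 we use that the maximum degree is at most $2d$ with high probability. They therefore contribute $o(q_0t_0)$ sets, as do the packings from Lemma~\ref{lem:cleanup}(ii). The total is at most $(1+9\eps)q_0t_0$.
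\end{proof}

\section{The planting process}\label{sec:planting}

The aim of this section is to cover almost all non-edges of a dense random graph.

\begin{theorem}\label{thm:planting}
Let $p\ge\exp(-(\log n)^{3/4})$ and $1-p\ge n^{-o(1)}$, and set $\delta=p(1-p)/\log^3n$. One can generate $G=G_{n,p}$ together with a sequence of at most $(1+5\eps)t_0$ packings of $G$, all of whose sets have size at most $1/\delta$, so that the expected number of uncovered non-edges is at most $\delta n^2$. If $p\to0$, the packings have at most $(1+5\eps)q_0t_0$ sets in total.
\end{theorem}

We choose the sets first, without reference to any graph, and then fit $G$ around them. As in~\cite{FR,GPW}, the sets become smaller as the process goes on. Note that $\delta=n^{-o(1)}$ and $\log d=(1-o(1))\log n$. For $\rho\in(p,1]$, set
\[
\psi(\rho)\coloneqq\log\frac{\rho}{\rho-p}=\sum_{j\ge1}\frac{p^j}{j\rho^j}.
\]
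Both $\psi(\rho)$ and $\rho\psi(\rho)$ are decreasing and at least $p$. Let $\rho_0=1$. As long as $\rho_i>p+\delta$, define
\[
k_i\coloneqq\left\lfloor\frac{2(1-2\eps)\log n}{\rho_i\psi(\rho_i)}\right\rfloor,\qquad
\ell_i\coloneqq\left\lfloor\frac{(1-\eps)n}{k_i}\right\rfloor,\qquad
b_i\coloneqq\frac{\ell_ik_i(k_i-1)}{n(n-1)}
\]
and $\rho_{i+1}\coloneqq(1-b_i)\rho_i$. Let $t$ be the first index with $\rho_t\le p+\delta$.

The \emph{planting process} consists of independent rounds $0,\dots,t-1$. In round $i$ we choose $\ell_i$ sets of size $k_i$ one after another, each uniformly at random among the vertices not yet used in this round. Let $H_i$ be the graph of the pairs that lie in no set chosen before round $i$. Each pair belongs to $H_i$ with probability $\rho_i$.

We first estimate the parameters. For $i<t$ we have $p\le\rho_i\psi(\rho_i)\le\log(1/\delta)=o(\log n)$. Thus $k_i\le1/\delta$, and $k_i\to\infty$ uniformly in $i$. Since $b_i\le1/(\delta n)$ and $|\psi'(\rho)|\le1/(\rho-p)$, we obtain
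\begin{equation}\label{eq:slow}
\rho_t\ge p+\delta/2\qquad\text{and}\qquad\psi(\rho_{i+1})=(1+o(1))\psi(\rho_i).
\end{equation}
Moreover,
\[
(\rho_i-\rho_{i+1})\psi(\rho_i)=(1+o(1))(1-\eps)(1-2\eps)\frac{2\log n}{n}.
\]
Summing over $i$ and using that $\psi$ is decreasing, we get
\begin{equation}\label{eq:rounds}
t\le(1+4\eps)\frac{n}{2\log n}\int_p^1\psi(\rho)\,d\rho=(1+4\eps)\frac{n\,h(p)}{2\log n}\le(1+5\eps)t_0.
\end{equation}
If $p\to0$, then $\int_p^1\rho\psi(\rho)^2\,d\rho=p^2(\log\frac1p+O(1))$, and in the same way
\begin{equation}\label{eq:sets}
T\coloneqq\sum_{i<t}\ell_i\le\frac{1+o(1)}{(1-2\eps)^2}\left(\frac{n}{2\log n}\right)^2\int_p^1\rho\psi(\rho)^2\,d\rho\le(1+5\eps)q_0t_0.
\end{equation}
For every $p$, the total number $T$ of sets is at most $n^2$.

Call a set $S$ of size $k_i$ \emph{bad} in round $i$ if $H_i[S]$ has a vertex of degree larger than $(1+\eps)\rho_ik_i$, and \emph{good} otherwise.

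\begin{lemma}\label{lem:bad}
The set chosen in any given step is bad with probability at most $\delta^{100}$.
\end{lemma}

\begin{proof}
If $p\ge1/(1+\eps)$, there are no bad sets. Otherwise $\psi(\rho_i)\le\log(1+p/\delta)=O(\log\log n)$, and so $\rho_ik_i=\Omega(\log n/\log\log n)$, while $\log(1/\delta)=O((\log n)^{3/4})$.

A set $S$ chosen in round $i$ is independent of $H_i$, so we may fix $S$ and $v\in S$. Let $A\se S\setminus\{v\}$. By Bonferroni's inequality, round $j$ covers no pair $uv$ with $u\in A$ with probability at most
\[
1-|A|b_j+|A|^2b_jk_j/n\le\exp\big(-(1-n^{-1/2})|A|b_j\big).
\]
We have $\sum_jb_j\le\log(1/\rho_t)\le\log n$ and $\sum_jb_j^2=o(1)$. Hence all these pairs lie in $H_i$ with probability at most $\sigma^{|A|}$, where $\sigma=(1+o(1))\rho_i$ does not depend on $A$. The degree $Z$ of $v$ in $H_i[S]$ therefore satisfies
\[
\EE(1+\eps)^Z\le\sum_A(\eps\sigma)^{|A|}\le e^{\eps\sigma k_i}.
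\]
As $(1+\eps)\log(1+\eps)>\eps$, Markov's inequality gives $\PP[Z>(1+\eps)\rho_ik_i]\le e^{-\Omega(\rho_ik_i)}$. A union bound over $v\in S$ completes the proof.
\end{proof}

For $x\in[0,1]^{\binom V2}$, let $P_x$ be the law of the random graph containing each pair $e$ independently with probability $x_e$. Suppose that all $x_e<1$, and that $y_e=x_e(1-g(e))$ and $z_e=x_e(1-g'(e))$ lie in $[0,1]$. A computation for each pair separately gives
\begin{equation}\label{eq:chi}
\EE_{P_x}\left[\frac{dP_y}{dP_x}\cdot\frac{dP_z}{dP_x}\right]=\prod_e\left(1+\frac{x_e}{1-x_e}\,g(e)g'(e)\right),
\end{equation}
where every factor is non-negative.

For two laws $P$ and $Q$ of graphs on $V$, let $\dist(P,Q)$ be the minimum, over all couplings, of the expected number of pairs on which the two graphs differ. This is a metric, and it is jointly convex. We use Marton's transportation inequality~\cite{Marton}, in which we have bounded the relative entropy by the $\chi^2$-divergence.

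\begin{lemma}[Marton's inequality]\label{lem:marton}
If $Q$ is absolutely continuous with respect to $P_x$, then
\[
\dist(P_x,Q)^2\le\frac12\binom n2\left(\EE_{P_x}\left[\left(\frac{dQ}{dP_x}\right)^2\right]-1\right).
\]
\end{lemma}

Let $S_1,\dots,S_T$ be all the chosen sets in order, and let $\mathcal F_j$ be the $\sigma$-algebra generated by $S_1,\dots,S_j$. In the spirit of stochastic localisation~\cite{Eldan}, we follow the martingale
\[
x^{(j)}_e\coloneqq\frac{p}{\rho_t}\,\PP[e\in H_t\mid\mathcal F_j].
\]
The law $P_{x^{(0)}}$ is that of $G_{n,p}$, while $P_{x^{(T)}}$ is that of the subgraph of $H_t$ in which each edge is kept with probability $p/\rho_t$. The next lemma shows that a single step has very little effect once we average over the new set.

\begin{lemma}\label{lem:step}
Let $j\in[T]$ and $\beta=\PP[S_j\text{ is bad}\mid\mathcal F_{j-1}]$. Uniformly over $j$ and $S_1,\dots,S_{j-1}$, we have
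\[
\dist\big(P_{x^{(j-1)}},\,\EE[P_{x^{(j)}}\mid\mathcal F_{j-1}]\big)\le O\big(\delta^{-3}\sqrt\beta\big)+n^{-1/3}.
\]
\end{lemma}

\begin{proof}
Condition on $\mathcal F_{j-1}$. Suppose that $S=S_j$ belongs to round $i$, and write $x=x^{(j-1)}$ and $k=k_i$. Let $U$ be the set of vertices not yet used in this round, let $m=|U|\ge\eps n$, and let $\ell$ be the number of sets still to be chosen in this round, including $S$. Set $b(\ell,m)=\ell\binom k2/\binom m2$, which is $O(k/n)$. For $e\se U$, we have
\[
x_e=\frac{p}{\rho_{i+1}}\,\one_{\{e\in H_i\}}\big(1-b(\ell,m)\big).
\]
For $e\not\se U$, the value $x_e\in\{0,p/\rho_{i+1}\}$ does not change in this step. Thus $x^{(j)}_e=x_e(1-g_S(e))$, where $g_S(e)=0$ for $e\not\se U$, and for $e\se U$
\[
1-g_S(e)=\frac{1}{1-b(\ell,m)}\cdot
\begin{cases}
0&\text{if }e\se S,\\
1&\text{if }|e\cap S|=1,\\
1-b(\ell-1,m-k)&\text{if }e\cap S=\emptyset.
\end{cases}
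\]
By the law of total probability, $\EE g_S(e)=0$. The first case has probability $O(k^2/n^2)$ and gives $g_S(e)=1$. The second has probability $O(k/n)$ and gives $|g_S(e)|=O(k/n)$. It follows that $|g_S(e)|=O(k^2/n^2)$ in the third case. In particular,
\begin{equation}\label{eq:g}
\sum_e|g_S(e)|=O(k^2)\ \text{ for all }S\qquad\text{and}\qquad\EE|g_S(e)|=O(k^2/n^2)\ \text{ for all }e.
\end{equation}

By~\eqref{eq:g}, we have $\dist(P_x,P_{x(1-g_S)})=O(k^2)$ for every $S$. As $k\le1/\delta$, we may assume that $\beta\le1/2$. By convexity, the bad sets contribute $O(\beta k^2)$ to the distance, so it suffices to bound $\dist(P_x,Q)$, where $Q$ is the average of $P_{x(1-g_S)}$ over the good sets $S\se U$.

Write $\PP'$ and $\EE'$ for probability and expectation over two independent uniformly random good sets $S,S'\se U$. Set $J=S\cap S'$ and $w_e=x_e/(1-x_e)$, and define
\[
A=\prod_{e\se J}(1+w_e),\qquad A_1=\sum_{e\se J}w_e,\qquad R=\sum_{e\not\se J}w_e\,g_S(e)g_{S'}(e).
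\]
With $Z=Ae^R-1-A_1-R$, the identity~\eqref{eq:chi} yields
\begin{equation}\label{eq:split}
\EE_{P_x}\left[\left(\frac{dQ}{dP_x}\right)^2\right]-1\le\EE'[Ae^R]-1=\EE'[A_1+R]+\EE'Z.
\end{equation}

By~\eqref{eq:slow}, we have $1+w_e\le e^{\psi(\rho_{i+1})}\le2/\delta$. Since $\EE g_S(e)=0$ and $\beta\le1/2$, we also have $|\EE'g_S(e)|\le2\EE[|g_S(e)|\one_{\{S\text{ bad}\}}]$. Together with~\eqref{eq:g}, this gives
\begin{align}
\EE'[A_1+R]&=\sum_ew_e\big(\EE'g_S(e)\big)^2\nonumber\\
&\le\frac8\delta\,\max_e\EE|g_S(e)|\cdot\EE\Big[\one_{\{S\text{ bad}\}}\sum_e|g_S(e)|\Big]=O\left(\frac{\beta}{\delta^5n^2}\right).\label{eq:linear}
\end{align}

It remains to bound $\EE'Z$. If $e\not\se J$, then one of $|g_S(e)|$ and $|g_{S'}(e)|$ is $O(k/n)$. Hence $|R|\le n^{-1+o(1)}$ by~\eqref{eq:g}. If $J=\emptyset$, then the $k^2$ pairs meeting both $S$ and $S'$ have $|g_S(e)g_{S'}(e)|=O(k^2/n^2)$, and for all other pairs one of the two factors is $O(k^2/n^2)$. In this case, therefore, $|R|\le n^{-2+o(1)}$. Since $Z=e^R-1-R$ for $|J|\le1$ and $Z=A(e^R-1)-R$ for $|J|=2$, we obtain
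\[
Z\le n^{|J|-4+o(1)}\ \text{ if }J=\emptyset,\qquad Z\le n^{|J|-3+o(1)}\ \text{ if }|J|\in\{1,2\},
\]
and $Z\le2A$ if $|J|\ge3$.

If $|J|\le10/\eps$, then $A\le(2/\delta)^{|J|^2}=n^{o(1)}$. For larger $J$, we use that $S$ is good and that $w_e=0$ for $e\notin H_i$. By~\eqref{eq:slow} and the choice of $k_i$,
\[
A\le\exp\big(\psi(\rho_{i+1})(1+\eps)\rho_ik|J|/2\big)\le n^{(1-\eps)|J|}.
\]
Finally, $\PP'[|J|=s]\le4(k^2/m)^s$ and $k^2/m=n^{-1+o(1)}$. Altogether,
\[
\EE'Z\le n^{-3+o(1)}+\sum_{s>10/\eps}8n^{-\eps s/2}=n^{-3+o(1)}.
\]
The lemma now follows from~\eqref{eq:split}, \eqref{eq:linear} and Lemma~\ref{lem:marton}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planting}]
Let $Q_j=\EE P_{x^{(j)}}$. By convexity, the triangle inequality, and Lemmas~\ref{lem:bad} and~\ref{lem:step},
\[
\dist(Q_0,Q_T)\le T\big(O(\delta^{47})+n^{-1/3}\big)\le\delta^{10}n^2.
\]
Run the planting process, and obtain $G^*$ by keeping each edge of $H_t$ independently with probability $p/\rho_t$. Then $G^*$ has law $Q_T$. We may therefore generate $G=G_{n,p}$ on the same probability space so that $\EE|G\triangle G^*|\le\delta^{10}n^2$, where we identify graphs with their edge sets. Discard each $S_j$ that is not independent in $G$. What remains of each round is a packing of $G$, and~\eqref{eq:rounds} and~\eqref{eq:sets} bound the numbers of packings and of sets.

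The number of rounds covering a given pair is a sum of independent indicators with mean at most $\log n$. Hence, with probability at least $1-1/n$, no pair lies in more than $\log^2n\le1/\delta$ of the sets $S_j$. Every discarded set contains an edge of $G\setminus G^*$, so on this event the discarded sets contain at most $\delta^{-3}|G\triangle G^*|$ pairs. An uncovered non-edge of $G$ lies in $H_t\setminus G^*$, in $G^*\setminus G$, or in a discarded set. The expected number of these is thus at most
\[
(\rho_t-p)\binom n2+(1+\delta^{-3})\delta^{10}n^2+n\le\delta n^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

Theorem~\ref{thm:planting} bounds the average degree of the graph of uncovered non-edges, whereas Lemma~\ref{lem:vizing} needs its maximum degree. We pass from one to the other by using an affine plane to split the problem into many independent copies of itself.

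\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\delta=p(1-p)/\log^3n$, and let $M$ be a prime with $\delta^{-4}\le M\le3\delta^{-4}$, so that $M=n^{o(1)}$. Covers restrict to induced subgraphs, so after increasing $n$ by less than $M^2$ we may assume that $M^2$ divides $n$. Split $V$ into $M^2$ equal parts, indexed by the points of $\mathbb F_M^2$. For a line $L$, let $V_L$ be the union of the corresponding parts, which has size $m=n/M$.

Let $G=G_{n,p}$. Define $G_L$ on $V_L$ by copying $G$ between different parts, and placing new independent edges with probability $p$ inside the parts. Two points lie on exactly one line, so the graphs $G_L$ are independent copies of $G_{m,p}$. As $\log m=(1-o(1))\log n$, we may apply Theorem~\ref{thm:planting} independently to each $G_L$. By relabelling at random, we may assume that the joint law of $G_L$ and its packings is invariant under permutations of $V_L$. Now discard all sets having two vertices in the same part. The remaining sets are independent in $G$.

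Let $u,v\in V_L$ lie in different parts. By symmetry, the probability that $uv$ is a non-edge which was uncovered before the discarding is at most $3\delta$. If it was covered, let $S$ be the set containing it in the first packing that covers it. Given $|S|$, the set $S\setminus\{u,v\}$ is a uniformly random subset of $V_L\setminus\{u,v\}$ of its size. So $S$ is discarded with conditional probability at most $\binom{|S|}{2}\cdot2/M\le\delta$. Altogether, $uv$ ends up as an uncovered non-edge with probability at most $4\delta$.

Fix a vertex $v$. The number of uncovered non-edges from $v$ to other parts is a sum of $M+1$ independent random variables with values in $[0,m]$, one for each line through the part of $v$. Its mean is at most $5\delta n$. By Chernoff's inequality, it exceeds $10\delta n$ with probability at most $e^{-\delta M}\le n^{-2}$. The parts have size at most $\delta n$, so with high probability the uncovered non-edges form a graph of maximum degree at most $11\delta n$. With high probability $G$ has maximum degree at most $2d$. Since $h(p)\ge p(1-p)$, Lemma~\ref{lem:vizing} covers these non-edges with $O(t_0/\log^2n)$ packings having $o(q_0t_0)$ sets in total.

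Each line has at most $(1+5\eps+o(1))t_0/M$ packings. Parallel lines have disjoint vertex sets, so within each of the $M+1$ parallel classes we can unite the $j$th packings of all lines, for every $j$. This gives at most $(1+5\eps+o(1))t_0$ packings. If $p\to0$, then each of the $M(M+1)$ lines contributes at most $(1+5\eps+o(1))q_0t_0/M^2$ sets. The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

Our starting point is the second moment method for colourings of Achlioptas and Naor~\cite{AN}, phrased in terms of the planted model (see~\cite{AC}). We use slightly more colours than necessary, and this slack lets us show that almost every pair is monochromatic with probability close to $1/q$. We then pass from a small probability to a high one by concentration, an idea due to Frieze~\cite{Frieze}.

Let $p$ and $q$ be as in Theorem~\ref{thm:sparse}, and set
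\[
k\coloneqq n/q,\qquad K\coloneqq(1+\eps/10)k,\qquad\mu\coloneqq k/q\qquad\text{and}\qquad\lambda\coloneqq(1+\eps/2)p.
\]
Note that $k\ge\log^5n$, that $\log q=(1-o(1))\log d$, and that
\begin{equation}\label{eq:lambda}
\lambda k\le\frac{1+\eps/2}{1+\eps}\cdot2\log d.
\end{equation}
Let $\nu$ be the uniform distribution on the maps $c\colon V\to[q]$ whose colour classes all have size at most $K$. By Chernoff's inequality, at least half of all maps have this property. For maps $c,c'\colon V\to[q]$, define
\[
g_c(uv)\coloneqq\one_{\{c(u)=c(v)\}}-\frac1q\qquad\text{and}\qquad W(c,c')\coloneqq\sum_{e\in\binom V2}g_c(e)g_{c'}(e).
\]

\begin{lemma}\label{lem:moment}
If $c$ and $c'$ are independent with law $\nu$, then $\EE e^{\lambda W(c,c')}\le\exp(3\log^2n)$.
\end{lemma}

\begin{proof}
Let $N_{ab}$ be the number of vertices $v$ with $c(v)=a$ and $c'(v)=b$. Every map $V\to[q]$ has at least $n(k-1)/2$ monochromatic pairs, and hence
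\[
W(c,c')\le\sum_{a,b}\binom{N_{ab}}2-k(k-1)+\frac{k^2}2=k+\frac12\sum_{a,b}\big((N_{ab}-\mu)^2-N_{ab}\big).
\]
Set $F(j)=\frac\lambda2((j-\mu)^2-j)$, and let $N$ be a Poisson random variable with mean $\mu$. For two uniformly random maps, the $N_{ab}$ are distributed as $q^2$ independent copies of $N$ conditioned to have sum $n$, an event of probability at least $1/(e\sqrt n)$. Since $N_{ab}\le K$ under $\nu$, we obtain
\begin{equation}\label{eq:poisson}
\EE e^{\lambda W(c,c')}\le4e\sqrt n\,e^{\lambda k}\Big(\EE\big[e^{F(N)}\one_{\{N\le K\}}\big]\Big)^{q^2}.
\end{equation}
The first four moments of $N$ give $\EE F(N)=0$ and $\EE F(N)^2=\lambda^2\mu^2/2$. The function $1+y+y^2$ is positive, and it is at least $e^y$ for $y\le1$. Therefore
\begin{equation}\label{eq:taylor}
\EE\big[e^{F(N)}\one_{\{N\le K\}}\big]\le1+\frac{\lambda^2\mu^2}2+\EE\big[e^{F(N)}\one_{\{F(N)>1,\,N\le K\}}\big].
\end{equation}

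To bound the last term, let $\varphi(y)=y\log y-y+1$ and $I(j)=\mu\varphi(j/\mu)$. The Chernoff bounds for the two tails of $N$ give $\PP[I(N)\ge y]\le2e^{-y}$, and so $\EE e^{(1-\eps/8)I(N)}\le16/\eps$. The function
\[
\frac{\varphi(y)}{(y-1)^2}=\int_0^1\frac{1-s}{1+s(y-1)}\,ds
\]
is decreasing. Comparing with its value at $y=K/\mu\ge q$, we get $I(j)\ge(j-\mu)^2(\log q-1)/K$ for $0\le j\le K$. By~\eqref{eq:lambda}, this implies that
\[
F(j)\le(1-\eps/4)I(j)\qquad\text{for }0\le j\le K.
\]
Moreover, if $F(j)>1$, then $(j-\mu)^2>2/\lambda$, and hence
\[
I(j)\ge\frac{(j-\mu)^2}{2\mu+|j-\mu|}\ge I_0\coloneqq\min\left\{\frac1{2\lambda\mu},\frac1{\sqrt{2\lambda}}\right\}.
\]
As $\lambda\mu\le2q^{-1}\log d$ and $\lambda\le2(\log n)^{-5}$, we have $I_0/\log q\to\infty$. Thus the last term of~\eqref{eq:taylor} is at most $(16/\eps)e^{-\eps I_0/8}\le q^{-2}$. The right-hand side of~\eqref{eq:poisson} is then at most $4e\sqrt n\exp(\lambda k+\lambda^2k^2/2+1)$, and the lemma follows from $\lambda k\le2\log n$.
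\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}{\normalfont(i)}]
For $c\colon V\to[q]$, consider the random graph with no monochromatic edges in which every other pair appears independently with probability $pq/(q-1)$. Let $L_c$ be the density of its law with respect to that of $G=G_{n,p}$. Its edge probabilities are $p(1-\frac q{q-1}g_c(e))$, so~\eqref{eq:chi} gives
\begin{equation}\label{eq:LcLc}
\EE[L_c(G)L_{c'}(G)]\le e^{\lambda_0W(c,c')},\qquad\text{where }\lambda_0=\frac{pq^2}{(1-p)(q-1)^2}=(1+o(1))p.
\end{equation}
Set $\tau=\lambda-\lambda_0\ge\eps p/4$ and $L=\sum_c\nu(c)L_c$. If $L(G)>0$, then $\nu_G(c)\coloneqq\nu(c)L_c(G)/L(G)$ is a probability distribution on the proper $q$-colourings of $G$. In this case, define
\[
D(G)\coloneqq\sum_{uv\in\binom V2}\left(\nu_G\big[c(u)=c(v)\big]-\frac1q\right)^2=\sum_{c,c'}\nu_G(c)\nu_G(c')W(c,c'),
\]
and otherwise set $D(G)=0$. By Jensen's inequality, \eqref{eq:LcLc} and Lemma~\ref{lem:moment},
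\[
\EE\big[L^2e^{\tau D}\big]\le\sum_{c,c'}\nu(c)\nu(c')\,\EE[L_cL_{c'}]\,e^{\tau W(c,c')}\le\Lambda\coloneqq\exp(3\log^2n).
\]

Let $\mathcal A$ be the family of graphs with $L\ge1/4$ and $Le^{\tau D}\le4\Lambda$. We have $\EE L=1$, and the graphs violating either one of these conditions contribute at most $1/4$ to this expectation. Thus $\EE[L\one_{\mathcal A}]\ge1/2$. Since $L\le4\Lambda$ on $\mathcal A$, it follows that $\PP[G\in\mathcal A]\ge1/(8\Lambda)$. Furthermore, every $G'\in\mathcal A$ satisfies
\begin{equation}\label{eq:D}
D(G')\le\tau^{-1}\log(16\Lambda)\le p^{-1}\log^3n.
\end{equation}

Let $Y$ be the least size of a set $X$ such that $G-X=G'-X$ for some $G'\in\mathcal A$. Changing the edges at one vertex changes $Y$ by at most one. The bounded differences inequality therefore gives $\PP[|Y-\EE Y|\ge s]\le2e^{-2s^2/n}$. As $\PP[Y=0]\ge1/(8\Lambda)$, we deduce that $\EE Y=O(\sqrt n\log n)$, and hence that $Y\le n^{2/3}$ with high probability.

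Given such $X$ and $G'$, sample $c$ from $\nu_{G'}$ and remove $X$ from its colour classes. This is a random packing of $G$. By~\eqref{eq:D}, the number of pairs in $V\setminus X$ that it covers with probability less than $(1-\eps)/q$ is at most $\eps^{-2}q^2p^{-1}\log^3n\le dn\log^3n$.
\end{proof}

To remove the exceptional pairs, we apply part (i) inside the blocks of a random partition. A given non-edge is then exceptional for only a few choices of its block. We prove this with Hoeffding's argument for $U$-statistics~\cite{Hoeffding}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}{\normalfont(ii)}]
Set $r=\lceil\log^2n\rceil$, $m=\lfloor n/r\rfloor$ and $q'=\lceil(1+\eps)pm/(2\log pm)\rceil$. The lower bound on $d$ ensures that $\log pm=(1-o(1))\log d$, and so $rq'=(1+\eps+o(1))q_0$.

For each graph $F$ on $[m]$, fix a random packing $\pi_F$ with at most $q'$ sets which minimises the number of pairs covered with probability less than $(1-\eps)/q'$. Call these pairs \emph{exceptional} in $F$. By part (i), with high probability $G_{m,p}$ has at most $pm^2\log^3m+m^{5/3}=o(m^2)$ exceptional pairs. Hence the expected proportion of exceptional pairs in $G_{m,p}$ is $o(1)$.

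Let $G=G_{n,p}$ and fix distinct $u,v\in V$. For an $m$-set $U$ containing $u$ and $v$, each ordering of $U$ identifies $G[U]$ with a graph on $[m]$. Let $f(U)$ be the proportion of orderings for which $uv$ is exceptional, and let $B_{uv}$ be the average of $f(U)$ over all such $U$.

Condition on $uv\notin E(G)$. Since $p=o(1)$, we still have $\EE f(U)=o(1)$. There are $m$-sets $U_1,\dots,U_r$ any two of which intersect exactly in $\{u,v\}$, and for every such sequence the variables $f(U_1),\dots,f(U_r)$ are independent. By symmetry, $rB_{uv}$ is the average of $\sum_if(U_i)$ over all these sequences. Jensen's inequality now gives
\[
\EE e^{rB_{uv}}\le\big(\EE e^{f(U)}\big)^r\le\big(1+2\EE f(U)\big)^r=e^{o(r)}.
\]
Thus $B_{uv}>\eps$ with conditional probability at most $e^{-\eps r/2}=o(n^{-2})$. We conclude that with high probability $B_{uv}\le\eps$ for every non-edge $uv$.

Fix a graph $G$ with this property. Order $V$ uniformly at random, and split the first $rm$ vertices into $r$ consecutive blocks of size $m$. Each block induces a graph $F$ on $[m]$. Sample a packing from $\pi_F$ in each block and take their union, which has at most $rq'\le(1+2\eps)q_0$ sets. A non-edge $uv$ lies inside a block with probability $(1-o(1))/r$. Given this, its block is a uniformly random ordered $m$-set containing $u$ and $v$. It is therefore covered with probability at least
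\[
\frac{1-o(1)}r\,(1-B_{uv})\,\frac{1-\eps}{q'}\ge\frac{1-4\eps}{q_0}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:cleanup}}\label{sec:cleanup}

We use \L uczak's theorem~\cite{Luczak} that, if $d\to\infty$ and $p\le(\log n)^{-7}$, then with high probability $\chi(G_{n,p})=(1+o(1))q_0$. We also need a standard random colouring argument (compare~\cite{Alon,ER}). A graph is \emph{$b$-degenerate} if its vertices can be ordered so that each has at most $b$ earlier neighbours.

\begin{lemma}\label{lem:degenerate}
For $b\ge1$, every $b$-degenerate graph has a random packing with at most $5b$ sets which covers each non-edge with probability at least $1/(10b)$.
\end{lemma}

\begin{proof}
Colour the vertices independently and uniformly with $\lceil4b\rceil$ colours, and delete all vertices that have the same colour as an earlier neighbour. Given that the ends of a non-edge receive the same colour, the probability that one of them is deleted is at most $2b/\lceil4b\rceil\le1/2$.
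\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cleanup}]
Note that $d^{-1/2}\le\gamma\le(\log d)^{-2}$. Let $\eta\in\{2\gamma,1\}$. The probability that, for some $1\le s\le\eta n$, a set of $s$ vertices spans at least $4\eta ds$ edges of $G=G_{n,p}$ is at most
\[
\sum_{1\le s\le\eta n}\left(\frac{en}s\left(\frac{es}{8\eta n}\right)^{4\eta d}\right)^s\le\sum_{s\ge1}\left(e\sqrt d\,(e/8)^{4\sqrt d}\right)^s=o(1).
\]
We may thus assume that there is no such set for either value of $\eta$, and that $G$ has a proper colouring with $r=\lceil d/\log d\rceil$ colours. Taking $\eta=1$ shows that $G$ is $8d$-degenerate, so (i) follows from Lemma~\ref{lem:degenerate}.

For (ii), let $X$ be non-empty with $|X|\le\gamma n$, and set $b=16\gamma d$. Starting from $X$, repeatedly add a vertex with at least $b$ neighbours in the current set. This stops after fewer than $|X|$ steps, as otherwise some set of $2|X|$ vertices would span at least $b|X|$ edges. Let $X'$ be the final set. Since $|X'|\le2\gamma n$, the graph $G[X']$ is $b$-degenerate. Hence there is an ordering of $V$, beginning with $X'$, in which every vertex has at most $b$ earlier neighbours in $X'$.

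By Lemma~\ref{lem:degenerate} and the union bound, the non-edges inside $X'$ can be covered by $O(b\log n)$ packings with $O(b)$ sets each. Here $b=O(q_0/\log(1/\gamma))$, because $\gamma\log d\le\sqrt\gamma$.

For the non-edges between $X'$ and $V\setminus X'$, fix a proper colouring $c\colon V\setminus X'\to\mathbb Z_r$. Choose $y_x\in\mathbb Z_r$ independently and uniformly for $x\in X'$. For each $s\in\mathbb Z_r$, extend $c$ by giving every $x\in X'$ the colour $y_x+s$, and delete all vertices that have the same colour as an earlier neighbour. This produces $r$ packings with at most $r$ sets each.

Let $xv$ be a non-edge with $x\in X'$ and $v\notin X'$. Condition on $y_x$, and consider the unique $s$ with $y_x+s=c(v)$. The corresponding packing covers $xv$ unless an earlier neighbour of $x$ or $v$ in $X'$ receives the colour $c(v)$. This has probability at most $2b/r\le32\sqrt\gamma\le\gamma^{1/3}$. Consequently, $\lceil6\log n/\log(1/\gamma)\rceil$ independent repetitions cover all such non-edges with positive probability.

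In total we have used $O(q_0\log n/\log(1/\gamma))$ packings, with $O(q_0)$ sets each. This number is $o(t_0)$, since $\log\frac1p\ge(\log n)^{2/3}$ and hence
\[
\frac{\log n}{\log(1/\gamma)}\le\frac{2\log n}{\log d}+\sqrt{\log n}=2+\frac{2\log\frac1p}{\log d}+\sqrt{\log n}=o\left(\log\frac1p\right).\qedhere
\]
\end{proof}

\end{document}
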